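\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Locally but not globally universal quadratic forms]{On the number of locally but not globally universal quadratic forms over number fields}
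\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field of degree $n$ and class number $h$. We count, by height, the integral quadratic forms over $k$ which represent all integers locally but not globally.

In two variables, these forms make up a proportion $1-1/h$ of the locally universal forms.

In three variables, with $h$ even, the number of them of height at most $T$ is asymptotic to $cT^{6n}(\log T)^{-3/4}$ with an explicit $c>0$. This is the first term of an alternating expansion with exponents $3/4,7/8,15/16,\dots$, whose length is the $2$-rank of the class group. We also count their classes by discriminant.
\end{abstract}

\maketitle

\section{Introduction}

A quadratic form with coefficients in the ring of integers $\fo_k$ of a number field $k$ is universal if its set of values is $\fo_k$, and locally universal if the analogous property holds at every prime of $k$. The two notions agree over $\mathbb Z$, and by strong approximation they agree over every $k$ in four or more variables. Estes and Hsia \cite{EH} showed that they can differ for the sum of three squares over an imaginary quadratic field. Xu and Zhang \cite[Theorem 1.1]{XZ} determined the fields over which they differ. Binary counterexamples exist exactly when the class number exceeds one, and they fall into finitely many classes. Ternary counterexamples exist exactly when the class number is even, and they fall into infinitely many classes. Since then, Beli \cite{Be} has completed the dyadic theory in every rank, He, Hu and Xu \cite{HHX} have treated classical forms and representations of lattices of higher rank, and He \cite{He} has studied the wider class of ADC lattices.

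These works leave open how many counterexamples there are. We answer this question for every number field. Let $n$ be the degree of $k$, $r$ the number of its archimedean primes, $h$ its class number and $\nu$ the $2$-rank of $\Pic(\fo_k)$. Fix any norm $\|\cdot\|$ on the real vector space of $m$-ary quadratic forms over $k_\infty=k\otimes_{\mathbb Q}\mathbb R$. Let $U_m(T)$ be the number of locally universal $m$-ary forms $f$ over $\fo_k$ with $\|f\|\le T$, and let $E_m(T)$ be the number of those which are not universal.

\begin{thm}\label{m-1} Let $k$ be a number field and let $T\to\infty$.

(1) There is $b>0$ such that
$$U_2(T)\sim b\,T^n(\log T)^r\qquad\text{and}\qquad \frac{E_2(T)}{U_2(T)}\longrightarrow 1-\frac1h .$$

(2) There are positive constants $c_0,\dots,c_\nu$, given by \eqref{cj}, such that
\begin{align*}
U_3(T)&=c_0\frac{T^{6n}}{(\log T)^{1/2}}+O\Big(\frac{T^{6n}}{(\log T)^{3/2}}\Big),\\
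E_3(T)&=\sum_{j=1}^{\nu}(-1)^{j-1}c_j\frac{T^{6n}}{(\log T)^{1-2^{-j-1}}}+O\Big(\frac{T^{6n}}{(\log T)^{7/4}}\Big).
\end{align*}
In particular, if $h$ is even, then $E_3(T)/U_3(T)\sim (c_1/c_0)(\log T)^{-1/4}$.
\end{thm}

Thus the existence of counterexamples detects whether $h>1$ and whether $\nu>0$, while their number determines $h$ and $\nu$.

\begin{rem}
Part (2) also holds for classical forms, with $\nu$ replaced by the $2$-rank of $\Pic(\fo_k[\frac12])$ (see Corollary \ref{classic}). This rank is positive exactly for the fields found in \cite[Theorem 1.2]{HHX}.
\end{rem}

One may also count classes instead of forms. For a ternary form $f$, let $D(f)$ be $-\frac12$ times the determinant of its Hessian matrix, so that $D(xy+Dz^2)=D$. The exponents are different in this ordering.

\begin{thm}\label{m-2}
The number of classes of locally universal ternary forms over $\fo_k$ with $|N D(f)|\le X$ is $a_0X+O(X(\log X)^{-1/2})$. The number of those which are not universal is
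$$a_1\frac{X}{(\log X)^{1/2}}+O\Big(\frac{X}{(\log X)^{3/4}}\Big).$$
The constants are given by \eqref{a01}. One has $a_0>0$, and $a_1>0$ if and only if $h$ is even.
\end{thm}

The closest counting result is that of Gamburd, Ghosh, Sarnak and Whang \cite{GGSW}. They answered a question of Serre by finding the asymptotic number of isotropic ternary forms over $\mathbb Z$, using the equidistribution theorem of Eskin and Oh \cite{EO} and Siegel's mass formula. We follow their strategy, but use the effective theorem of Einsiedler, Margulis and Venkatesh \cite{EMV}, which gives the error terms needed to see the secondary terms. Unlike isotropy, universality is not a property of the genus, so we must also know how many classes of each genus fail. We derive this from the theory of spinor exceptions \cite{SP}, expressed by Hilbert symbols as in \cite{CTX}. Failures of the Hasse principle for one fixed integer and varying diagonal ternary forms over $\mathbb Z$ have been counted by Mitankin \cite{Mi} and Santens \cite{Sa}.

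Unexplained notation follows \cite{OM}. All forms are non-degenerate, and an integral form is one whose coefficients as a polynomial are integral. For a finite prime $v$, we write $\fp_v$ for the prime ideal, $q_v$ for its norm and $e_v=\ord_v(2)$. Products over $v$ run over the finite primes in order of their norms, unless stated otherwise. The absolute norm is $N$, the spinor norm is $\theta$, the idele group is $\mathbb I_k$, and $\rho$ is the residue of $\zeta_k$ at $1$. Haar measures are normalized by $\vol(\fo_{k_v})=\vol(k_\infty/\fo_k)=1$, and sets of forms are measured through their coefficients. Implied constants may depend on $k$ and $\|\cdot\|$.

In \S 2 we compute the local densities and local invariants of universal ternary forms. In \S 3 we find the universal classes in a genus. The ternary counts are proved in \S 4 and the binary count in \S 5.

\section{Local densities and local invariants}

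In this section $v$ is a finite prime. We write $\fo,\fp,q,e,\ord$ for the objects attached to $k_v$, and fix a prime element $\pi$.

\subsection{Normal forms}

We shall use the following case of the conductor-discriminant formula.

\smallskip
$(*)$ Let $g=Ax^2+Bxz+Cz^2$ with $\ord A=1$, $B\in\fp$ and $C\in\fo^\times$, and put $\delta=\min\{2\ord B,\,2e+1\}$. Then $g/C$ is the norm form of the ring of integers of a ramified quadratic extension with discriminant $\fp^\delta$. Its unit values form a subgroup of index $2$ in $\fo^\times$. This subgroup contains $1+\fp^\delta$ but omits some unit congruent to $1$ modulo $\fp^{\delta-1}$.
\smallskip

The next proposition is a reformulation of the classification in \cite[\S 2]{XZ}. We give a direct proof, because the proof is used to compute densities.

\begin{prop}\label{normal}
A ternary form $f$ over $\fo$ with $D(f)=D$ is universal if and only if it is $SL_3(\fo)$-equivalent to one of the following inequivalent forms.

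(I) $xy+Dz^2$.

(II) $\pi^txy+\pi^{1-i}x^2+\pi^{-2t}Dz^2$, where $\ord D=2t+i$ with $1\le t\le e$ and $i\in\{0,1\}$.
\end{prop}

\begin{proof}
Only (II) is a square modulo $\fp$, so the two types are inequivalent. Since we may rescale $z$ and multiply a substitution by $-1$, it suffices to work up to $GL_3(\fo)$-equivalence.

Sufficiency. This is clear for (I). Let $1\le t\le e$ and $g=Ax^2+Cz^2$ with $\{\ord A,\ord C\}=\{0,1\}$. By $(*)$ with $\delta=2e+1$, the form $g$ represents every unit modulo $4$. Multiplying the variable with unit coefficient by $\pi$, and dividing $g$ by $\pi$, gives a form of the same shape. Hence $g$ represents every $a\in\fo$ modulo $4$. If $\ord x>e$ in such a representation, we may replace $x$ by $2$. So we may assume that $\pi^tx$ divides $4$, and then $\pi^txy+g(x,z)=a$ for some $y\in\fo$. Thus $\pi^txy+g$ is universal.

This form is equivalent to (II). Indeed, solve $g(\alpha,\lambda)\equiv\pi^{\ord A}\bmod 4$. Then $\alpha$ is a unit. Substitute $(\alpha x,\alpha^{-1}y,z+\lambda x)$ for $(x,y,z)$. The unwanted terms are multiples of $2x$ and can be absorbed into $y$.

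Necessity. An anisotropic ternary space omits a square class, so $f$ is isotropic. Taking any primitive isotropic vector as the second basis vector, we can write
\begin{equation}\label{shape}
f=\pi^txy+g(x,z),\qquad g=Ax^2+Bxz+Cz^2,\qquad D=\pi^{2t}C .
\end{equation}
Suppose that $f$ is not of type I. Then $t\ge1$, and by Hensel's lemma $g$ is not a product of two independent linear forms modulo $\fp$. Since $f$ represents $1$ and $\pi$, the reduction of $g$ is neither zero nor irreducible. After a substitution $z\mapsto z+\lambda x$, we therefore have $B\in\fp$, and exactly one of $A,C$ is a unit.

If $A$ is a unit, then $f=\pi$ forces $x\in\fp$, and hence $\ord C=1$. If $C$ is a unit, then $f=\pi$ forces $z\in\fp$, and hence $\ord A=1$ or $t=1$. When $t=1$, a substitution $y\mapsto y+\lambda x$ makes $\ord A=1$. It remains to prove that
$$t\le\min\{e,\beta\},\qquad\text{where }\beta=\ord B,$$
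since the term $Bxz$ can then be absorbed into $y$.

If $\ord C=1$, then $\pi^{-1}f(\pi x,y,z)$ represents all units and has the same $t$ and $B$. So we may assume that $C$ is a unit, that $\ord A=1$ and that $f$ represents all units. By $(*)$ there is a unit $u\equiv1\bmod\fp^{\delta-1}$ which is not a value of $g/C$. Write $Cu=f(x,y,z)$ and $j=\ord x$. Since $g(x,z)/C\equiv u\bmod\fp^{t+j}$, we have $t+j\le\delta-1$. Thus $g(x,z)/C\equiv1\bmod\fp^{t+j}$.

Suppose that $t>\min\{e,\beta\}$. If $\beta\le e$ then $j\le\beta-2$, and if $\beta>e$ then $j\le e-1$. In both cases
$$\ord(Ax^2)=2j+1<\min\{j+\beta,\ j+t,\ 2e\}.$$
Hence $\ord(z^2-1)=2j+1<2e$. This is impossible, because the order of $(z-1)(z+1)$ is either even or at least $2e$.
\end{proof}

\subsection{Densities}

Let $\mu_v^{\rm I}(m)$ and $\mu_v^{\rm II}(m)$ be the measures of the sets of forms of type I and of type II with $\ord D=m$.

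\begin{prop}\label{density} One has
\begin{align*}
\mu_v^{\rm I}(0)&=(1-q^{-1})(1-q^{-3}),&
\mu_v^{\rm I}(m)&=\tfrac12(1-q^{-2})(1-q^{-3})q^{-m}&&(m\ge1),\\
\mu_v^{\rm II}(2)&=q^{-1}\mu_v^{\rm I}(2)\quad(e\ge1),&
\mu_v^{\rm II}(m)&=(1-q^{-1})q^{-\lfloor m/2\rfloor}\mu_v^{\rm I}(m)&&(3\le m\le 2e+1),
\end{align*}
and $\mu_v^{\rm II}(m)=0$ in all other cases.
\end{prop}

\begin{proof}
A form is of type I if and only if its reduction defines a smooth conic ($m=0$) or two distinct rational lines ($m\ge1$). There are $(q-1)(q^5-q^2)$ and $\frac12(q^3-1)(q^2+q)$ such reductions respectively. In the second case the differential of $D$ does not vanish modulo $\fp$, so $D$ is uniformly distributed in $\fp$. This gives $\mu_v^{\rm I}$.

Let $\mathcal T$ be the compact open set of forms of type II with $m=2t+i$. For large $l$, we compute in two ways the measure of the set of pairs $(f,w)$ with $f\in\mathcal T$, $w\in\fo^3$ primitive and $f(w)\in\fp^l$.

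First take $f$ in normal form and $w=(x,y,z)$. Then $y$ is a unit, since otherwise $\ord f(w)\le1$. Scale $w$ so that $y=1$. Comparing orders shows that $x=\pi^{t-1+i}x'$ and $z=\pi^tz'$ with $x',z'\in\fo$. Then
$$f(w)=\pi^{2t-1+i}(x'+x'^2+\pi uz'^2)$$
for a fixed unit $u$. For each $z'$, the last factor has two simple roots modulo $\fp$. So the vectors $w$ have measure $2(1-q^{-1})q^{-l}$.

Next fix $w$, which we may take to be $(0,1,0)$. We obtain
$$2(1-q^{-1})\,\mu_v^{\rm II}(m)=(1-q^{-3})\,\mu',$$
where $\mu'$ is the measure in $\fo^5$ of the forms in $\mathcal T$ without a term in $y^2$. The coefficient of $y$ is a linear form in $x,z$. It has content $\fp^t$ with probability $(1-q^{-2})q^{-2t}$, and we can then put $f$ in the shape \eqref{shape}. By the proof of Proposition \ref{normal}, $f$ lies in $\mathcal T$ if and only if the content is $\fp^t$, $\ord B\ge t$, $\ord C=i$, and
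$$\begin{cases}A\text{ is arbitrary}&\text{for }m=2,\\
A\text{ is a unit}&\text{for }m\text{ odd},\\
-A/C\text{ is not a square modulo }\fp^2&\text{for }m\ge4\text{ even}.\end{cases}$$
As $v$ is dyadic, there are $q$ squares modulo $\fp^2$. So the last two conditions on $A$ both have probability $1-q^{-1}$. Thus $\mu'=(1-q^{-2})(1-q^{-1})q^{-3t-i}$ for $m=2$, and there is a further factor $1-q^{-1}$ for $m>2$.
\end{proof}

Let $X_D$ be the variety of ternary forms of discriminant $D$, with the $SL_3$-invariant gauge form $df/dD$. Each type is stable under $GL_3(\fo)$ and under scaling by units, and these operations multiply $D$ by an arbitrary unit. Hence the forms of type $\tau\in\{{\rm I},{\rm II}\}$ in $X_D(\fo)$ have volume
\begin{equation}\label{sigma}
\sigma_v^\tau(m)=\frac{q^m\mu_v^\tau(m)}{1-q^{-1}},\qquad m=\ord D .
\end{equation}
In particular, $\sigma^{\rm I}_v(0)=1-q^{-3}$ and $\sigma^{\rm I}_v(m)=\frac12(1+q^{-1})(1-q^{-3})$ for $m\ge1$.

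\subsection{Spinor norms and Hilbert symbols}

We regard a universal form of discriminant $D$ as a lattice $L$ on the space $V_v=k_v^3$ with $Q=xy+Dz^2$. We write $x(w)$ for the first coordinate of $w\in V_v$.

\begin{defi}
We call $L$ \emph{rigid} if it is of type I, $\ord D$ is even, and $\ord D>0$ in case $v$ is dyadic.
\end{defi}

\begin{lem}\label{symbol}
Let $0\ne a\in\fo$, and suppose that $d=aD$ is not a square in $k_v$.

(1) If $Q(w)=a$ and $\sigma\in O^+(V_v)$, then $x(w)\neq0$ and $(x(\sigma w),d)_v=(\theta(\sigma)x(w),d)_v$. The same holds at a real prime.

(2) $\theta(O^+(L))$ equals $\fo^\times (k_v^\times)^2$ if $L$ is of type I with $\ord D$ even, and equals $k_v^\times$ otherwise.

(3) The symbol $(x(w),d)_v$ is constant on $\{w\in L:Q(w)=a\}$ if and only if $L$ is rigid, $a$ is a unit and $k_v(\sqrt d)/k_v$ is unramified.
\end{lem}

\begin{proof}
Send $w=(x,y,z)$ to the binary form $g_w=xX^2+2DzXY-DyY^2$, which has discriminant $4DQ(w)$. This identifies $O^+(V_v)$ with $PGL_2(k_v)$ acting by $g\mapsto\det(\gamma)^{-1}g\circ\gamma$, and $\theta$ with the determinant. If $Q(w)=a$, then $g_w$ is anisotropic, and its non-zero values lie in one coset of the norms from $k_v(\sqrt d)$. Since $x(w)=g_w(1,0)$, this proves (1).

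By (1), we may assume that $L=\fo^3$ whenever $L$ is of type I. Under the three conditions in (3), $xy=a-Dz^2$ is a unit, so the symbol equals $1$. This proves sufficiency in (3). Together with (1), it also shows that $\theta(O^+(L))\subseteq\fo^\times(k_v^\times)^2$ for rigid $L$. This inclusion holds as well if $D$ is a unit, because the compact group $O^+(L)$ then contains the maximal compact subgroup $PGL_2(\fo)$.

A vector of $L$ with unit value defines a symmetry of $L$. Hence $\theta(O^+(L))\supseteq\fo^\times$ in all cases. In the normal forms, the third basis vector defines a symmetry with spinor norm of odd order when $\ord D$ is odd. The first basis vector does so in type II when $\ord D$ is even. This proves (2).

Finally, suppose that the symbol is constant. By (1) and (2), $k_v(\sqrt d)$ is unramified and $L$ is of type I with $\ord D$ even. If $a\in\fp$, or if $v$ is dyadic and $D$ is a unit, then there is $z\in\fo$ with $c=a-Dz^2\in\fp$. The vectors $(1,c,z)$ and $(\pi,c/\pi,z)$ then have opposite symbols, which is a contradiction.
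\end{proof}

\section{Universal classes in a genus}

Let $\cX=\operatorname{Hom}(\Pic(\fo_k),\{\pm1\})$, a group of order $2^\nu$. We also view its elements as characters of $\mathbb I_k$. Each $\chi\in\cX$ corresponds to an extension $k(\sqrt{d_\chi})/k$ which is unramified at all primes, including the real ones. Write $d_\chi\fo_k=\fb_\chi^2$ and put
$$\eta_\chi=\chi(\fb_\chi),\qquad \fc(D)=\prod_v\fp_v^{\lfloor \ord_v(D)/2\rfloor}\quad(0\ne D\in\fo_k).$$
The sign $\eta_\chi$ does not depend on the choice of $d_\chi$.

Let $f$ be a locally universal ternary form with $D(f)=D$. It is isotropic by the Hasse--Minkowski theorem. So it is given by a lattice $L$ on $V=(k^3,xy+Dz^2)$ with the same volume as $L_0=\fo_k^3$. Conversely, every lattice on $V$ of this volume has a basis of determinant $1$. By Proposition \ref{normal}, the locally universal genera of discriminant $D$ therefore correspond bijectively to the choices of a type at each prime with $2\le\ord_vD\le2e_v+1$. The forms of discriminant $D$ in one class make up one $SL_3(\fo_k)$-orbit.

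By \cite[102:7 and 104:5]{OM}, the classes in the genus of $L$ are parametrized through $\theta$ by $\mathbb I_k/k^\times k_\infty^\times\prod_v\theta(O^+(L_v))$. By Lemma \ref{symbol} (2), the dual of this group is
\begin{equation}\label{dual}
\cX'(f)=\{\chi\in\cX:\ L_v\text{ is of type I with $\ord_vD$ even whenever }\chi(\fp_v)=-1\}.
\end{equation}
It contains the subgroup
$$\cX(f)=\{\chi\in\cX:\ L_v\text{ is rigid whenever }\chi(\fp_v)=-1\}.$$
Choose $\xi\in O^+_{\mathbb A}(V)$ with $L_v=\xi_v(L_0)_v$ at all primes of type I, and put $\epsilon_f(\chi)=\chi(\theta(\xi))$. By Lemma \ref{symbol} (2), this is a character of $\cX(f)$ which depends only on the class of $f$. Replacing $L$ by $\sigma L$ multiplies $\epsilon_f(\chi)$ by $\chi(\theta(\sigma))$. This gives the following lemma.

\begin{lem}\label{equi}
As $f$ runs through the classes of a locally universal genus, $\epsilon_f$ equals each character of $\cX(f)$ equally often.
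\end{lem}

For these lattices, the theory of spinor exceptions \cite{SP}, \cite{CTX} takes the following form.

\begin{prop}\label{criterion}
A locally universal ternary form $f$ is universal if and only if the set
$$M(f)=\{\chi\in\cX(f):\ \chi(\fc(D))=\eta_\chi,\ \ \epsilon_f(\chi)=-1\}$$
is empty.
\end{prop}

\begin{proof}
Let $0\ne a\in\fo_k$, $d=aD$ and $w_0=(1,a,0)$. We claim that $L$ represents $a$ if and only if there are $w_v\in L_v$ at all primes, with $Q(w_v)=a$, such that
\begin{equation}\label{recip}
\prod (x(w_v),d)_v=1 .
\end{equation}
Here $L_v=V_v$ for archimedean $v$, and the product is over all primes at which $d$ is not a square.

Necessity is Hilbert reciprocity. For sufficiency, we may assume that $w_v=w_0$ for almost all $v$, and write $(w_v)=\sigma w_0$ with $\sigma\in O^+_{\mathbb A}(V)$. By \eqref{recip} and Lemma \ref{symbol} (1), $\theta(\sigma)$ is the product of an element of $k^\times=\theta(O^+(V))$ and an idelic norm from $k(\sqrt d)$. These norms are the spinor norms of the adelic stabilizer of $w_0$. By strong approximation \cite[104:4]{OM}, we get $\sigma=\sigma_1\gamma\sigma_2$ with $\sigma_1L=L$, $\gamma\in O^+(V)$ and $\sigma_2w_0=w_0$. Then $\gamma w_0\in L$, which proves the claim.

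Thus $a\notin Q(L)$ if and only if every local symbol in \eqref{recip} is constant and their product is $-1$. At a real prime with $d<0$, the symbol is not constant. So by Lemma \ref{symbol} (3), all the symbols are constant if and only if $d\in d_\chi(k^\times)^2$ for some $\chi\in\cX(f)$ and $a$ is a unit at every $v$ with $\chi(\fp_v)=-1$. In that case we may take $w_v=\xi_vw_0$ at these primes, and the product equals $\epsilon_f(\chi)$.

It remains to decide, for a given $\chi\in\cX(f)$, whether such an $a$ exists. We have $d_\chi D\fo_k=\mathfrak m(\fb_\chi\fc(D))^2$, where $\mathfrak m$ is a product of distinct primes in $\ker\chi$. So $a=d_\chi Dt^2$ with $t\in k^\times$ is suitable if and only if $t\fb_\chi\fc(D)$ is an integral ideal whose prime factors all lie in $\ker\chi$. Since every ideal class contains a prime, such a $t$ exists if and only if $\chi(\fb_\chi\fc(D))=1$.
\end{proof}

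For a subgroup $J\subseteq\cX$ of order $2^j$ and a subset $M\subseteq\cX\setminus\{1\}$, put
$$m_J(M)=\sum_{I\subseteq M,\ \langle I\rangle=J}(-1)^{|I|-j}.$$
By Proposition \ref{criterion},
\begin{equation}\label{ie}
\sum_{J\ne1}(-1)^{j-1}m_J(M(f))=\begin{cases}0&\text{if $f$ is universal,}\\1&\text{otherwise.}\end{cases}
\end{equation}
Let $\widehat J$ be the dual group of $J$. Each ideal defines an element of $\widehat J$. For an ideal $\fc$, put
\begin{equation}\label{uJ}
u_J(\fc)=2^{-j}\sum_{\epsilon\in\widehat J}m_J\big(\{\chi\in J:\chi(\fc)=\eta_\chi,\ \epsilon(\chi)=-1\}\big)=\sum_{\chi\in J}\widehat u_J(\chi)\chi(\fc).
\end{equation}
The second equality defines the coefficients $\widehat u_J(\chi)$. For example, $u_J=1$ if $J=1$, and $u_J(\fc)=\frac14(1+\eta_\chi\chi(\fc))$ if $J=\{1,\chi\}$ has order $2$.

\begin{lem}\label{average}
The mean of $m_J(M(f))$ over the classes of a locally universal genus is $u_J(\fc(D))$ if $J\subseteq\cX(f)$, and is zero otherwise. The function $u_J$ is non-negative and not identically zero.
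\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{equi}. The second is a case of Rota's sign theorem \cite{Ro}, and can be seen as follows. Define $m_J$ by the same formula for any finite family $M$ of elements of $J$. It vanishes if the family contains $1$. For a member $\chi\ne1$, one has
$$m_J(M)=m_J(M\setminus\chi)+m_{J/\langle\chi\rangle}(M\setminus\chi).$$
By induction $m_J\ge0$, and $m_J(M)\ge1$ if $M$ contains a basis of $J$ and does not contain $1$. Now choose a basis $\chi_1,\dots,\chi_j$, and take $\fc$ and $\epsilon$ with $\chi_i(\fc)=\eta_{\chi_i}$ and $\epsilon(\chi_i)=-1$ for all $i$.
\end{proof}

\section{Counting ternary forms}

\subsection{From forms to discriminants}

We need the following result \cite[Theorem 1.3]{EMV}.

\begin{thm}[Einsiedler--Margulis--Venkatesh]\label{emv}
Let $G$ be the group of real points of a semisimple $\mathbb Q$-group and $\Gamma$ a congruence subgroup. Let $H^0\subset G$ be a connected semisimple subgroup without compact factors whose Lie algebra has trivial centralizer in that of $G$. There are $\delta,l,V_0>0$ with the following property. For every closed orbit $x_0H^0\subset\Gamma\backslash G$ of finite volume and every $V\ge V_0$, there is a subgroup $H^0\subseteq S\subseteq G$ such that $x_0S$ is closed of volume at most $V$, and the means of any $F\in C_c^\infty(\Gamma\backslash G)$ over $x_0H^0$ and over $x_0S$ differ by at most $V^{-\delta}\mathcal S_l(F)$.
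\end{thm}

Here $\mathcal S_l$ is an $L^2$-Sobolev norm of degree $l$, whose weight at $\Gamma g$ is bounded by a power of the matrix norm of $g$.

Let $\Omega^+$ be the set of ternary forms over $k_\infty$ with $\|f\|\le1$ which are indefinite at every real prime. For a locally universal genus $\cG$ of discriminant $D$, let $\sigma(\cG)$ be the product over all $v$ of its local volumes \eqref{sigma}.

\begin{prop}\label{transfer}
For large $T$ there is a smooth function $\Phi=\Phi_T\ge0$ on $k_\infty^\times$ with the following properties.

(1) On its support, $(\log T)^{-6}\le|t_v|\ll1$ for all archimedean $v$. Each derivative of $\Phi$ is bounded by a power of $\log T$ depending on its order.

(2) $\int\Phi(t)\,dt=\vol(\Omega^+)+O((\log T)^{-2})$ and $\int\Phi(t)\,\big|\log|Nt|\big|\,dt\ll1$.

(3) Let $u$ be a bounded function on the classes of locally universal ternary forms, and let $\bar u(\cG)$ be its mean over the classes in $\cG$. Then
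$$\sum_{\|f\|\le T}u(f)=2T^{3n}\sum_{0\ne D\in\fo_k}\Phi(D/T^3)\sum_{\cG}\bar u(\cG)\sigma(\cG)+O\Big(\frac{T^{6n}}{(\log T)^2}\Big),$$
where $\cG$ runs over the locally universal genera of discriminant $D$.
\end{prop}

\begin{proof}
\underline{Smoothing}. Call a smooth function depending on $T$ \emph{tame} if it is supported in a ball of radius $(\log T)^{O(1)}$ and each derivative of fixed order is $O((\log T)^{O(1)})$. Put $\varepsilon=(\log T)^{-6}$. Choose a tame function $0\le\psi\le1$, supported on the forms in $\Omega^+$ with $|D(f)_v|\ge\varepsilon$ for all archimedean $v$, and equal to $1$ on those with $\|f\|\le1-\varepsilon$ and all $|D(f)_v|\ge2\varepsilon$.

In a fixed ball, the set where a fixed non-zero real cubic polynomial is $O(\varepsilon)$ has volume $O(\varepsilon^{1/3})$. Hence the $O(1/T)$-neighbourhood of $\{f\in\Omega^+:\psi(f)\ne1\}$ has volume $O(\varepsilon^{1/3})$. So the sum on the left of (3) may be replaced by $\sum_fu(f)\psi(f/T)$.

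Let $\Phi(t)$ be the integral of $\psi$ over $X_t(k_\infty)$. For $\lambda\in k_\infty^\times$, scaling gives
\begin{equation}\label{scale}
\Phi(\lambda^3)=|N\lambda|^3\int_{X_1(k_\infty)}\psi(\lambda y)\,dy .
\end{equation}
This implies (1). Property (2) follows from Fubini's theorem and the local integrability of $\log|ND(f)|$.

\underline{Volumes of orbits}. Let $G=SL_3(k_\infty)$ and $\Gamma=SL_3(\fo_k)$. Let $H\subset G$ be the stabilizer of $f_*=xy+z^2$ and $H^0$ its identity component. Give $\Gamma\backslash G$ volume $1$, and give $H$ the Haar measure compatible with the measure on $X_1(k_\infty)$.

Let $f\in\cG$ and choose $\lambda\in k_\infty^\times$ with $\lambda^3=D$. Since $f$ is indefinite at every real prime, $f\circ g=\lambda f_*$ for some $g\in G$. The orbit $\Gamma gH$ is closed. We claim that its volume is
\begin{equation}\label{mass}
V_f=\frac{2\,|ND|\,\sigma(\cG)}{h(\cG)},
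\end{equation}
where $h(\cG)\le 2^\nu$ is the number of classes in $\cG$.

This is Siegel's mass formula (compare \cite{BR}). Give $SO_f$ the gauge form which is the quotient of those on $SL_3$ and $X_D$. The Tamagawa numbers of $SO_f$ and $SL_3$ are $2$ and $1$ by \cite{We}. The double cosets in $SO_f(\mathbb A)$ which correspond to the classes in $\cG$ are the cosets of a normal subgroup, so they contribute equally. For the measures defined by the gauge forms, this gives
\begin{align*}
\vol\big(SO_f(\fo_k)\backslash SO_f(k_\infty)\big)\prod_v\vol SO_f(\fo_{k_v})&=2/h(\cG),\\
\vol(\Gamma\backslash G)\prod_v\vol SL_3(\fo_{k_v})&=1 .
\end{align*}
By Proposition \ref{normal}, $\vol SL_3(\fo_{k_v})/\vol SO_f(\fo_{k_v})$ is the local volume \eqref{sigma}. Scaling by $\lambda$ maps $X_1$ to $X_D$ and multiplies measures by $|ND|$. Dividing the two identities now gives \eqref{mass}.

Only those $D$ with $\varepsilon T^3\le|D_v|\ll T^3$ at all archimedean primes contribute to either side of (3). If $D$ has $l_D$ distinct prime factors, then $2^{-l_D}\ll\sigma(\cG)\ll1$. By the divisor bound, for these $D$ we have
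\begin{equation}\label{large}
T^2\ll V_f\ll T^{3n}.
\end{equation}

\underline{Equidistribution}. The set $\Gamma gH$ is a union of at most $[H:H^0]$ orbits of $H^0$ of equal volume. Apply Theorem \ref{emv} with $V=T$ to one of them, which after changing $g$ is $\Gamma gH^0$. We claim that $S=G$ for large $T$.

By \eqref{large}, $S^0\ne H^0$. The $H^0$-module $\operatorname{Lie}(G)/\operatorname{Lie}(H)$ is a sum of pairwise non-isomorphic irreducible modules, one for each archimedean prime. So $S^0$ is a product whose factor at $v$ is $SL_3(k_v)$ or $H_v^0$. Suppose that some factor is $H^0_v$. Then every element of the lattice $\Gamma\cap gS^0g^{-1}$ fixes $f$ over $k_v$, and therefore over $k$. So this lattice lies in $gHg^{-1}$, contrary to the Borel density theorem. This proves the claim.

Put $\varphi(y)=\psi(\lambda y/T)$ for $y\in X_1(k_\infty)$. By diagonalization under a maximal compact subgroup of $G$, every point of its support equals $f_*\circ x^{-1}$ for some $x\in G$ of norm $(\log T)^{O(1)}$. So there is a tame function $\beta\ge0$ on $G$ with $\int_H\beta(xh)\,dh\gg1$ whenever $f_*\circ x^{-1}$ lies in this support. The function
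$$F(x)=\varphi(f_*\circ x^{-1})\,\beta(x)\Big/\int_H\beta(xh)\,dh$$
is tame and satisfies $\int_HF(xh)\,dh=\varphi(f_*\circ x^{-1})$. Its periodization $\widetilde F(\Gamma x)=\sum_{\gamma\in\Gamma}F(\gamma x)$ has $\mathcal S_l(\widetilde F)\ll(\log T)^{O(1)}$, uniformly in $D$. Unfolding and Theorem \ref{emv} give
$$\sum_{f'\in f\circ\Gamma}\psi(f'/T)=\int_{\Gamma gH}\widetilde F=V_f\Big(\int_{X_1(k_\infty)}\varphi+O(T^{-\delta/2})\Big).$$
By \eqref{scale}, \eqref{mass} and \eqref{large}, this equals
$$\frac{2\sigma(\cG)}{h(\cG)}\,T^{3n}\Phi(D/T^3)+O(T^{3n-\delta/2}).$$
There are $O(T^{3n})$ values of $D$, each with $O(1)$ locally universal classes. Summing over them proves (3).
\end{proof}

\subsection{Sums over discriminants}

Let $J\subseteq\cX$ be a subgroup. We say that $v$ is \emph{$J$-split} if $\chi(\fp_v)=1$ for all $\chi\in J$.

\begin{lem}\label{SD}
Let $z\in\{\frac12,1\}$ and $\kappa=z/|J|$. Let $g(\fa)=\prod_vg_v(\ord_v\fa)$ be a function on non-zero integral ideals, where the real numbers $g_v(m)$ are uniformly bounded and $g_v(0)=1$ for almost all $v$. Suppose that $g_v(1)=z+O(q_v^{-1})$ for $J$-split $v$, and that $g_v(m)=0$ for all odd $m$ at the other primes. Put
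$$P(g)=\prod_v\Big((1-q_v^{-1})^\kappa\sum_{m\ge0}g_v(m)q_v^{-m}\Big).$$

(1) The sum of $g(\fa)$ over the principal ideals of norm at most $X$ is
$$\frac{|J|\rho^\kappa P(g)}{h\,\Gamma(\kappa)}X(\log X)^{\kappa-1}+O\big(X(\log X)^{\kappa-2}\big).$$

(2) If $z=\frac12$ and $\Phi$ is as in Proposition \ref{transfer}, then
$$\sum_{D\ne0}g(D\fo_k)\Phi(D/T^3)=\frac{|J|P(g)\vol(\Omega^+)}{\Gamma(\kappa)}\,T^{3n}(3n\rho\log T)^{\kappa-1}+O\big(T^{3n}(\log T)^{\kappa-2}\big).$$
\end{lem}

\begin{proof}
Let $\omega$ run over the unitary Hecke characters which are unramified at all finite primes and trivial on the diagonal $\mathbb R_{>0}\subset k_\infty^\times$. They form a finitely generated group. Write $|\omega|$ for the size of the infinity type of $\omega$. Comparing Euler factors gives
$$Z(s,\omega):=\sum_\fa g(\fa)\omega(\fa)N\fa^{-s}=R(s,\omega)\prod_{\chi\in J}L(s,\omega\chi)^\kappa,$$
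where $R$ is holomorphic and uniformly bounded for $\Re s\ge\frac34$.

Put $W=2+|\Im s|+|\omega|$. There is $c>0$ such that $L(s,\omega)\ne0$ for $\Re s\ge1-c/\log W$, by \cite{Co} (see also \cite[Theorem 5.10]{IK}). Exceptional zeros are excluded by decreasing $c$, since only finitely many $\omega$ are real. In this region the convexity bound gives $L(s,\omega)\ll(\log W)^{O(1)}$, except near the pole of $\zeta_k$. So $Z(s,\omega)$ continues to the region with a bound of the same kind, apart from a singularity at $s=1$ when $\omega\in J$. By the hypothesis on odd $m$, for $\omega\in J$ and $s$ near $1$ we have
$$Z(s,\omega)=Z(s,1)=(s-1)^{-\kappa}\big(\rho^\kappa P(g)+O(|s-1|)\big).$$
Part (1) now follows from the orthogonality of the $h$ ideal class characters and the Selberg--Delange theorem \cite[Chapter II.5]{Te}.

For (2), put $\widehat\Phi(s,\omega)=\int\Phi(t)\omega_\infty(t)|Nt|^{s-1}dt$. By Fourier inversion on $k_\infty^\times/\fo_k^\times$ and the class number formula, the sum equals
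$$\frac1\rho\sum_\omega\frac1{2\pi i}\int_{\Re s=1+1/\log T}\widehat\Phi(s,\omega)Z(s,\omega)T^{3ns}\,ds .$$
Integration by parts gives $\widehat\Phi(s,\omega)\ll_l(\log T)^{O_l(1)}W^{-l}$ for every $l$, when $\frac12\le\Re s\le2$. Fix a large $l$, discard the range $W>\exp\sqrt{\log T}$, and move the remaining contours to $\Re s=1-c/\sqrt{\log T}$. The total error is $O(T^{3n}\exp(-c'\sqrt{\log T}))$ for some $c'>0$.

What remains is one loop around $s=1$ for each $\omega\in J$. On these loops, Proposition \ref{transfer} (1) and (2) give $\widehat\Phi(s,\omega)=\int\Phi+O(|s-1|)$. By Hankel's formula, each loop contributes
$$\frac{\rho^{\kappa-1}P(g)\int\Phi}{\Gamma(\kappa)}\,T^{3n}(3n\log T)^{\kappa-1}+O\big(T^{3n}(\log T)^{\kappa-2}\big).$$
This proves (2).
\end{proof}

\subsection{The asymptotic formulas}

Put $i_v=1$ if $v$ is dyadic and $i_v=0$ otherwise. For a subgroup $J\subseteq\cX$ of order $2^j$ and $\chi\in J$, let $\kappa_j=2^{-j-1}$ and
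$$P(J,\chi)=\prod_v(1-q_v^{-1})^{\kappa_j-1}\beta_v,\qquad
\beta_v=\begin{cases}\sum_{m\ge0}\big(\mu_v^{\rm I}(m)+\mu_v^{\rm II}(m)\big)&\text{if $v$ is $J$-split,}\\[3pt]
\sum_{i\ge i_v}\chi(\fp_v)^i\mu_v^{\rm I}(2i)&\text{otherwise.}\end{cases}$$
These products converge by Proposition \ref{density} and the prime ideal theorem for ideal classes, and $P(J,1)>0$. The constants of Theorem \ref{m-1} are
\begin{equation}\label{cj}
c_j=\frac{2^{j+1}\vol(\Omega^+)}{\Gamma(\kappa_j)(3n\rho)^{1-\kappa_j}}\sum_{|J|=2^j}\ \sum_{\chi\in J}\widehat u_J(\chi)P(J,\chi)\qquad(0\le j\le\nu).
\end{equation}
In particular,
$$c_0=\frac{2\vol(\Omega^+)P(1,1)}{\Gamma(\frac12)(3n\rho)^{1/2}},\qquad
c_1=\frac{\vol(\Omega^+)}{\Gamma(\frac14)(3n\rho)^{3/4}}\sum_{1\ne\chi\in\cX}\Big(P(\langle\chi\rangle,1)+\eta_\chi P(\langle\chi\rangle,\chi)\Big).$$

\begin{proof}[Proof of Theorem \ref{m-1} (2)]
Fix $J$ of order $2^j$, and apply Proposition \ref{transfer} to $u(f)=m_J(M(f))$. The condition $J\subseteq\cX(f)$ says that $f$ is rigid at every prime which is not $J$-split. So Lemma \ref{average} and \eqref{uJ} give
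$$\sum_\cG\bar u(\cG)\sigma(\cG)=\zeta_k(3)^{-1}\sum_{\chi\in J}\widehat u_J(\chi)\,g_\chi(D\fo_k),$$
where the local factors of $g_\chi$ are defined by
$$(1-q_v^{-3})\,g_{\chi,v}(m)=\begin{cases}\sigma_v^{\rm I}(m)+\sigma_v^{\rm II}(m)&\text{if $v$ is $J$-split,}\\
\chi(\fp_v)^{m/2}\sigma_v^{\rm I}(m)&\text{if $v$ is not $J$-split and $m\ge2i_v$ is even,}\\
0&\text{otherwise.}\end{cases}$$
By \eqref{sigma}, Lemma \ref{SD} (2) applies to $g_\chi$, and $P(g_\chi)=\zeta_k(3)P(J,\chi)$. Therefore
$$\sum_{|J|=2^j}\ \sum_{\|f\|\le T}m_J(M(f))=c_jT^{6n}(\log T)^{\kappa_j-1}+O\big(T^{6n}(\log T)^{\kappa_j-2}\big).$$
For $j=0$ this is the formula for $U_3(T)$. The formula for $E_3(T)$ follows from \eqref{ie}.

It remains to show that $c_j>0$. The function $\chi\mapsto P(J,\chi)/P(J,1)$ is the Fourier transform of a probability measure on $\widehat J$. This measure is a convergent convolution, over the primes $v$ which are not $J$-split, of probability measures whose support consists of $1$ and the image of $\fp_v$. Finitely many of these images generate $\widehat J$, so the convolution has full support. The inner sum in \eqref{cj} is $P(J,1)$ times the integral of $u_J$ against this measure. It is positive by Lemma \ref{average}.
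\end{proof}

\begin{cor}\label{classic}
Theorem \ref{m-1} (2) holds for forms whose cross coefficients lie in $2\fo_k$, with other positive constants and with $\nu$ replaced by the $2$-rank of $\Pic(\fo_k[\frac12])$.
\end{cor}

\begin{proof}
A locally universal form has this property if and only if it is of type II with $t=e_v$ at every dyadic prime $v$. Then $\cX(f)$ lies in the group of characters which are trivial on the dyadic primes. Repeat the preceding proof for the subgroups $J$ of this group, keeping only these types at dyadic $v$. This replaces $\beta_v$ by $\mu_v^{\rm II}(2e_v)+\mu_v^{\rm II}(2e_v+1)>0$ at those primes.
\end{proof}

For the count of classes, put $\gamma_v=1+q_v^{-2}-q_v^{-2e_v-2}$, which equals $1$ for non-dyadic $v$. For $1\ne\chi\in\cX$, let
$$Q_\chi^\pm=\prod_v(1-q_v^{-1})^{1/2}\times\begin{cases}\gamma_v(1-q_v^{-1})^{-1}&\text{if }\chi(\fp_v)=1,\\[2pt]
\sum_{i\ge i_v}(\pm q_v^{-2})^i&\text{if }\chi(\fp_v)=-1.\end{cases}$$
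The constants of Theorem \ref{m-2} are
\begin{equation}\label{a01}
a_0=\frac{2^r\rho}{h}\prod_{v\mid2}\gamma_v,\qquad
a_1=\frac{2^r\rho^{1/2}}{h\,\Gamma(\frac12)}\sum_{1\ne\chi\in\cX}\big(Q_\chi^++\eta_\chi Q_\chi^-\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{m-2}]
A class determines $D$ up to squares of units, and a non-zero principal ideal has $2^r$ generators up to such squares. By \eqref{dual}, the number of classes is the number of pairs $(\cG,\chi')$, where $\cG$ is the genus of a locally universal form $f$ and $\chi'\in\cX'(f)$.

For $\chi'=1$, apply Lemma \ref{SD} (1) with $J=1$, $z=1$ and $g_v(m)$ equal to the number of types with $\ord_vD=m$. Then $P(g)=\prod_v\gamma_v$, which gives the main term $a_0X$. For $\chi'\ne1$, the same lemma with $J=\langle\chi'\rangle$ gives $O(X(\log X)^{-1/2})$.

By \eqref{ie} and Lemma \ref{average}, the number of non-universal classes in the genus of $f$ is
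$$\sum_{\chi'\in\cX'(f)}\ \sum_{1\ne J\subseteq\cX(f)}(-1)^{j-1}u_J(\fc(D)).$$
A pair $(\chi',J)$ occurs only if $\ord_vD$ is even at every prime which is not $\langle J,\chi'\rangle$-split. By Lemma \ref{SD} (1), the pairs with $|\langle J,\chi'\rangle|\ge4$ therefore contribute $O(X(\log X)^{-3/4})$ in total.

The remaining pairs have $J=\{1,\chi\}$ and $\chi'\in J$. Together they contribute $\frac12(1+\eta_\chi\chi(\fc(D)))$ for each genus with $\chi\in\cX(f)$. Apply Lemma \ref{SD} (1) with $z=1$ to the two terms. The resulting products $P(g)$ are $Q_\chi^+$ and $Q_\chi^-$, and this gives $a_1$. Since $|Q_\chi^-|<Q_\chi^+$, we have $a_1>0$ if and only if $\cX\ne1$.
\end{proof}

\section{Counting binary forms}

We count binary forms through their isotropic lines. For a line $P=kp\subset k^2$, write $\fo_k^2=\fa p\oplus\fa^{-1}p'$ with $\det(p,p')=1$. We call the ideal class of $\fa$ the class of $P$. The integral forms vanishing on $P$ are
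\begin{equation}\label{bin}
f(xp+yp')=uxy+ty^2\qquad(u\in\fo_k,\ t\in\fa^2).
\end{equation}
By \cite[Theorem 3.5 (1) and Corollary 3.6]{XZ}, the locally universal binary lattices are the hyperbolic lattices $\fa\oplus\fa^{-1}$ with the form $xy$, and such a lattice is universal if and only if $\fa$ is principal. So the form \eqref{bin} is locally universal if and only if $u\in\fo_k^\times$, and it is then universal if and only if the class of $P$ is trivial.

The coordinate $y$ is the linear form $l_p=\det(p,\cdot)$. Put
$$\mathcal H(P)=(N\fa)^2\,\Psi(p),\qquad \Psi(p)=\vol\{t\in k_\infty:\|t\,l_p^2\|\le1\}^{-1}.$$
Up to bounded factors, $\mathcal H(P)$ is the square of the usual height of $P\in\mathbb P^1(k)$ relative to $k$.

\begin{lem}\label{lines}
The number of lines $P$ of a given class with $\mathcal H(P)\le Z$ is asymptotic to $b_0Z$, where $b_0>0$ does not depend on the class.
\end{lem}

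\begin{proof}
This is Schanuel's argument \cite{Sch}. The function $\Psi$ is positive and continuous on $\prod_{v\mid\infty}(k_v^2\setminus0)$, and $\Psi(\lambda p)=|N\lambda|^2\Psi(p)$. Take the usual fundamental cone for the action of $\fo_k^\times$. Its part $\mathcal F$ with $\Psi\le1$ is bounded and Jordan measurable. The lines of class $\fa$ correspond to the vectors in the cone whose coordinates generate $\fa^{-1}$.

For an integral ideal $\mathfrak d$, the number of vectors in the cone with coordinates in $\mathfrak d\fa^{-1}$ and $\Psi\le Z(N\fa)^{-2}$ is asymptotic to $\vol(\mathcal F)Z(N\mathfrak d)^{-2}$. It is $O(Z(N\mathfrak d)^{-2})$ uniformly in $\mathfrak d$, since scaling reduces the count to finitely many lattices. M\"obius inversion gives $b_0=\vol(\mathcal F)/\zeta_k(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m-1} (1)]
Let $f$ be locally universal with $\|f\|\le T$, and let $P,P'$ be its two isotropic lines. Since $f$ is primitive, Gauss's lemma gives
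\begin{equation}\label{gauss}
\mathcal H(P)\mathcal H(P')\asymp\prod_{v\mid\infty}\|f_v\|^{2[k_v:\mathbb R]}\ll T^{2n}.
\end{equation}
Hence, for a suitable constant $C$, one of the two lines satisfies $\mathcal H(P)\le CT^n$. Since $u^2$ is the discriminant of $f$, we may also assume that $|u|:=\max_{v\mid\infty}|u_v|\le CT$.

We first count the pairs $(f,P)$ with $\mathcal H(P)\le CT^n$. For fixed $P$ and $u$, the forms \eqref{bin} make up a translate of the lattice $\fa^2l_p^2$. This lattice is an $\fo_k$-module of rank one, so all its successive minima are $\asymp\mathcal H(P)^{1/n}$. The affine space spanned by the translate contains a form of norm $O(|u|)$, as one sees by replacing $p'$ with its component orthogonal to $p$ at each archimedean prime. So the number of these forms with $\|f\|\le T$ is
$$\frac{T^n}{\mathcal H(P)}\Big(1+O\Big(\frac{|u|+\mathcal H(P)^{1/n}}{T}\Big)\Big).$$
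By Dirichlet's theorem, the number of units with $|u|\le CT$ is asymptotic to $b_1(\log T)^{r-1}$ with $b_1>0$. The same holds for $|u|\le T/\log T$, so $|u|/T$ tends to $0$ on average. By Lemma \ref{lines}, the sums over the lines of one class with $\mathcal H(P)\le CT^n$ satisfy
$$\sum\mathcal H(P)^{-1}\sim nb_0\log T\qquad\text{and}\qquad\sum\mathcal H(P)^{1/n-1}\ll T .$$
Thus each ideal class contributes $(nb_0b_1+o(1))T^n(\log T)^r$ pairs.

It remains to show that the pairs which also have $\mathcal H(P')\le CT^n$ are negligible. Put $\varepsilon=1/\log T$. The pairs with $\mathcal H(P)>\varepsilon T^n$ number $O(T^n(\log T)^{r-1}\log\log T)$. If $\mathcal H(P)\le\varepsilon T^n$ and $\mathcal H(P')\le CT^n$, then \eqref{gauss} gives $\|f_v\|\ll\varepsilon^{1/(2n)}T$ at some archimedean prime. The successive minima above are then $O(\varepsilon^{1/n}T)$, so there are $O(\varepsilon^{1/(2n)}T^n/\mathcal H(P))$ such forms for each $P$ and $u$. Their total number is $o(T^n(\log T)^r)$.

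Therefore $U_2(T)\sim hnb_0b_1T^n(\log T)^r$, while the number of universal forms is asymptotic to $nb_0b_1T^n(\log T)^r$.
\end{proof}

\begin{thebibliography}{GGSW}

\bibitem[Be]{Be} C. N. Beli, \emph{Universal integral quadratic forms over dyadic local fields}, arXiv:2008.10113.

\bibitem[BR]{BR} M. Borovoi and Z. Rudnick, \emph{Hardy--Littlewood varieties and semisimple groups}, Invent. Math. 119 (1995), 37--66.

\bibitem[Co]{Co} M. D. Coleman, \emph{A zero-free region for the Hecke $L$-functions}, Mathematika 37 (1990), 287--304.

\bibitem[CTX]{CTX} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. 145 (2009), 309--363.

\bibitem[EMV]{EMV} M. Einsiedler, G. Margulis and A. Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. 177 (2009), 137--212.

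\bibitem[EO]{EO} A. Eskin and H. Oh, \emph{Representations of integers by an invariant polynomial and unipotent flows}, Duke Math. J. 135 (2006), 481--506.

\bibitem[EH]{EH} D. R. Estes and J. S. Hsia, \emph{Sums of three integer squares in complex quadratic fields}, Proc. Amer. Math. Soc. 89 (1983), 211--214.

\bibitem[GGSW]{GGSW} A. Gamburd, A. Ghosh, P. Sarnak and J. P. Whang, \emph{On indefinite integral ternary quadratic forms}, arXiv:2603.05849.

\bibitem[He]{He} Z. He, \emph{Local information of ADC quadratic lattices over algebraic number fields}, arXiv:2601.05585.

\bibitem[HHX]{HHX} Z. He, Y. Hu and F. Xu, \emph{On indefinite $k$-universal integral quadratic forms over number fields}, arXiv:2201.10730.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[Mi]{Mi} V. Mitankin, \emph{Failures of the integral Hasse principle for affine quadric surfaces}, arXiv:1604.08510.

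\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem[Ro]{Ro} G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie 2 (1964), 340--368.

\bibitem[Sa]{Sa} T. Santens, \emph{Integral points on affine quadric surfaces}, arXiv:2010.11763.

\bibitem[Sch]{Sch} S. H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France 107 (1979), 433--449.

\bibitem[SP]{SP} R. Schulze-Pillot, \emph{Darstellung durch Spinorgeschlechter tern\"arer quadratischer Formen}, J. Number Theory 12 (1980), 529--540.

\bibitem[Te]{Te} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\bibitem[We]{We} A. Weil, \emph{Adeles and Algebraic Groups}, Birkh\"auser, 1982.

\bibitem[XZ]{XZ} F. Xu and Y. Zhang, \emph{On indefinite and potentially universal quadratic forms over number fields}, arXiv:2004.02090.

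\end{thebibliography}

\end{document}
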